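\documentclass{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[ ]{Integrality of the adjoint Reidemeister torsion\\ for closed 3-manifolds}
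\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed 3-manifold with finitely many irreducible $\SL_2(\C)$-characters. It is conjectured that the sum of the $n$-th powers of twice the adjoint Reidemeister torsion is an integer for $n\geq -1$, and that it is zero for $n=-1$ if $M$ is hyperbolic. We prove the integrality for every non-Haken $\Z/2$-homology sphere, assuming for $n=-1$ that all representations are infinitesimally rigid, and give a version for $\SL_N(\C)$ with $N$ prime. We also show that both parts of the conjecture fail for some hyperbolic Dehn fillings of the Whitehead link.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented 3-manifold and $\X_N(M)$ be the set of conjugacy classes of irreducible representations $\pi_1(M)\to\SL_N(\C)$. This set is often finite. For example, $\X_2(M)$ is finite when $M$ is \emph{non-Haken}, that is, irreducible and without incompressible surfaces \cite{CS}.

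A representation $\rho$ acts on $\g=\mathfrak{sl}_N$ by conjugation. When the twisted cohomology $H^\ast(M;\g_\rho)$ vanishes, it has an \emph{adjoint Reidemeister torsion} $\tau(M;\rho)\in\C^\ast$. Otherwise we put $\tau(M;\rho)=0$. The 3d-3d correspondence identifies
\[
S_n(M,N)=\sum_{[\rho]\in\X_N(M)}\big(N\,\tau(M;\rho)\big)^n
\]
with a signed count of the ground states of a gauge theory on a surface of genus $n+1$ \cite{GKP,BGP}. This led to the following conjecture, which we take from \cite[Conjecture 1.1]{Wak}.

\begin{conjecture}\label{conj}
Suppose that $\X_2(M)$ is finite.
\begin{enumerate}
\item The sum $S_n(M,2)$ is an integer for all $n\geq-1$.
\item If $M$ is hyperbolic, then $S_{-1}(M,2)=0$.
\end{enumerate}
\end{conjecture}

The case of physical interest is that of a hyperbolic manifold with $H_1(M;\Z/N)=0$. The existing evidence rests on explicit formulas. Wakijo \cite{Wak} treated certain surgeries on the knots $4_1$ and $5_2$, and the torsions of some Seifert manifolds and torus bundles are computed in \cite{Freed,CQW}. The parallel integrality conjecture of Gang, Kim and Yoon for knot exteriors \cite{GKY} has been studied for torus knots \cite{TY,MT} and twist knots \cite{TTY}. See \cite{KN} for the torsion of the 2-dimensional representation. A general argument has to deal with two difficulties:
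\begin{itemize}
\item[(D1)] the torsion is a quotient of determinants, and a prime modulo which $\rho$ is reducible can divide the denominator;
\item[(D2)] the inverse torsion is seldom integral, so the case $n=-1$ requires cancellation among different representations.
\end{itemize}
The first is resolved one representation at a time.

\begin{theorem}\label{thm:alg}
Let $N$ be a prime and suppose that $H_1(M;\Z)$ is finite of order prime to $2N$. If the traces of an irreducible representation $\rho:\pi_1(M)\to\SL_N(\C)$ are algebraic integers, then so is $N\tau(M;\rho)$.
\end{theorem}

For the sums we use the following conditions.
\begin{itemize}
\item[(B)] For every field $K$ with a discrete valuation, every representation $\pi_1(M)\to\GL_N(K)$ preserves a lattice.
\item[(R)] $H^1(M;\g_\rho)=0$ for every $\rho:\pi_1(M)\to\SL_N(\C)$, reducible or not.
\end{itemize}

\begin{theorem}\label{thm:sum}
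Let $N$ and $M$ be as in Theorem \ref{thm:alg} and assume (B). Then $\X_N(M)$ is finite and $S_n(M,N)\in\Z$ for all $n\geq0$. If (R) also holds, then $S_{-1}(M,N)\in\Z$.
\end{theorem}

For $N=2$ the condition (B) follows from the absence of incompressible surfaces.

\begin{corollary}\label{cor}
Every non-Haken $\Z/2$-homology sphere satisfies Conjecture \ref{conj}(1) for $n\geq 0$. It does so for $n=-1$ if (R) holds.
\end{corollary}

For Haken manifolds the conjecture is false. Let $W(\alpha,\beta)$ be the Dehn filling of the Whitehead link exterior along slopes $\alpha$ and $\beta$, with the convention that $W(1,1)$ is the Poincar\'e sphere.

\begin{theorem}\label{thm:van}
The manifold $M=W(-3,-4/3)$ is hyperbolic. The set $\X_2(M)$ has eleven elements, all with non-zero torsion, and $S_{-1}(M,2)=\pm1/2$.
\end{theorem}

\begin{theorem}\label{thm:fam}
For even $q\geq6$ the manifold $M=W(3+1/q,\,3-1/q)$ is a hyperbolic $\Z/2$-homology sphere and $\X_2(M)$ is finite. For each prime $p$ dividing $q-1$, the denominators of the rational numbers $S_n(M,2)$, $n\geq1$, contain arbitrarily high powers of $p$.
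\end{theorem}

The prime $p$ does not divide $2|H_1(M;\Z)|=2(9q^2-1)$. Hence no normalizing factor built from $2$ and $|H_1(M;\Z)|$ repairs the conjecture.

\begin{remark}
The other hypotheses of Corollary \ref{cor} are needed too, as Freed's formula for Seifert manifolds \cite{Freed} shows. The quotient of $S^3$ by the quaternion group has one irreducible character, with $\tau=\pm1/8$. The Seifert manifold with group $\langle g_1,g_2,g_3\mid g_1^3=g_2^3=g_3^3,\ g_1g_2g_3=1\rangle$ has first homology of order $27$ and one irreducible character, with $\tau=\pm1$. We do not treat composite $N$, and we do not decide Conjecture \ref{conj}(2) for non-Haken manifolds.
\end{remark}

The method for $n=-1$ has a parallel in the work of Porti and Yoon on connected sums of knots \cite{PY}. They allow positive-dimensional families of representations, use multiplicativity to split off from the torsion an explicit function of the eigenvalues of one element, and count each family once. We create such families by equipping $\rho$ with a cyclic vector. This replaces each irreducible character by a projective space and removes all automorphisms, in every characteristic. The torsion again splits off a function of eigenvalues (Proposition \ref{prop:factor}), and a residue formula over $\Z$ counts each family once. Residues over $\C$ were applied to sums of torsions in \cite{GKY,Yoon,Wak}. The counterexamples come from gluing along tori, as in \cite{Porti,PY}.

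Section \ref{sec:review} fixes conventions. Theorem \ref{thm:alg} is proved in Section \ref{sec:alg}, Theorem \ref{thm:sum} and its corollary in Section \ref{sec:sum}, and Theorems \ref{thm:van} and \ref{thm:fam} in Section \ref{sec:wh}.

\section{Review on the adjoint Reidemeister torsion}\label{sec:review}

\subsection{The torsion of an exact complex}
Let $0\to C^0\xrightarrow{d_0}C^1\xrightarrow{d_1}C^2\xrightarrow{d_2}C^3\to0$ be an exact complex of based vector spaces. Choose tuples $b^i$ in $C^i$ which $d_i$ maps to bases of its image. The torsion is
\begin{equation}\label{eq:def}
\tor(C^\ast)=\frac{\det(b^0)\,\det(d_1b^1,b^2)}{\det(d_0b^0,b^1)\,\det(d_2b^2)}.
\end{equation}
It is multiplicative for short exact sequences with compatible bases, up to a sign determined by dimensions. For complexes with based cohomology, the torsion of the long exact sequence appears as a further factor. See \cite{Tur} or \cite[Section 2]{PY}. In formulas for torsions, \emph{a sign $\pm$ never depends on the representation}. None of our results is affected by such a sign.

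Suppose that the complex and its bases are defined over a discrete valuation ring $\OO$. Let $\Delta(d_i)$ be the largest absolute value of a minor of $d_i$ of size $\operatorname{rank}d_i$. The complex is a direct sum of complexes $\OO\to\OO$, so
\begin{equation}\label{eq:minor}
|\tor(C^\ast)|=\frac{\Delta(d_1)}{\Delta(d_0)\,\Delta(d_2)}.
\end{equation}

\subsection{The adjoint Reidemeister torsion of a closed 3-manifold}
A Heegaard splitting of genus $k\geq3$ gives $M$ a cell structure with one 0-cell and one 3-cell, and a presentation
\[
\pi=\pi_1(M)=\langle g_1,\dots,g_k\mid r_1,\dots,r_k\rangle .
\]
Let $F$ be the free group on the $g_i$. The 3-cell gives an identity
\begin{equation}\label{eq:identity}
\prod_\nu c_\nu\, r_{j_\nu}^{\,s_\nu}\,c_\nu^{-1}=1\quad\text{in }F,\qquad s_\nu=\pm1 .
\end{equation}
The cochain complex with coefficients in a $\pi$-module $V$ is $V\to V^k\to V^k\to V$. Here $d_0\xi=((g_i-1)\xi)_i$, the map $d_1$ is the Fox matrix $(\partial r_j/\partial g_i)$, and $d_2(\xi_1,\dots,\xi_k)=\sum_\nu s_\nu c_\nu\xi_{j_\nu}$. Poincar\'e duality gives
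\begin{equation}\label{eq:coinv}
\operatorname{Im}d_2=\sum_i(g_i-1)V .
\end{equation}
For $V=\g_\rho$ with a basis of $\mathfrak{sl}_N(\Z)$, the torsion of this complex is $\pm\tau(M;\rho)$.

We write $\gl=\gl_N$ and $\mathfrak{pgl}=\gl/\text{scalars}$, again with bases defined over $\Z$, and $|H_1|$ for the order of $H_1(M;\Z)$.

\begin{lemma}\label{lem:gl}
If $|H_1|$ is finite and $\tau(M;\rho)\neq0$, then
\begin{equation}\label{eq:gl}
0\to\mathfrak{pgl}\xrightarrow{d_0}\gl^k\xrightarrow{d_1}\gl^k\xrightarrow{d_2}\g\to0
\end{equation}
is exact with torsion $\pm N|H_1|\,\tau(M;\rho)$.
\end{lemma}
\begin{proof}
The complex is the sum of $C^\ast(M;\g_\rho)$ and the untwisted map $\C^k\to\C^k$, whose determinant is $\pm|H_1|$. The changes of basis in the two middle terms cancel. The factor $N$ is the index of $\mathfrak{sl}_N(\Z)$ in $\mathfrak{pgl}(\Z)$.
\end{proof}

\section{Representations with integral traces}\label{sec:alg}

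In this section $N$ and $M$ are as in Theorem \ref{thm:alg}. Let $K$ be a finite extension of the completed maximal unramified extension of $\Q_p$. We denote its valuation ring by $\OO$ and the maximal ideal by $\mm$. The residue field is algebraically closed.

\subsection{Invariant lattices}
An \emph{order} is an $\OO$-subalgebra $\Lambda\subset M_N(K)$ which is a finitely generated $\OO$-module and spans $M_N(K)$. The composition factors of $L/\mm L$ are the same for all $\Lambda$-invariant lattices $L\subset K^N$. We call $\Lambda$ \emph{residually scalar} if these factors are one-dimensional and all isomorphic. The next lemma is a variant of Ribet's lemma \cite{Ribet}. Its proof is Langton's reduction argument \cite{Langton} for King's stability \cite{King}.

\begin{lemma}\label{lem:lattice}
If $\Lambda$ is not residually scalar, then it preserves a lattice $L$ such that every $\Lambda$-endomorphism of $L/\mm L$ is a scalar.
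\end{lemma}
\begin{proof}
Let $\mathbf d$ be the class of $L/\mm L$ in the free abelian group on its composition factors. Since $N$ is prime, the hypothesis says that $\mathbf d$ is primitive. Choose a homomorphism $\theta$ from this group to $\mathbb R$ with kernel $\Z\mathbf d$.

Fix an invariant lattice $L_0$ and consider $\theta(L_0/L)$ for invariant lattices $L\subset L_0$. This number does not change when $L$ is scaled. We have $\Lambda\supset\mm^c\End(L_0)$ for some $c$, so $L\not\subset\mm L_0$ implies $L\supset\mm^cL_0$. Hence only finitely many values occur. Take $L$ with the smallest one.

If $U$ is a proper non-zero submodule of $\bar L=L/\mm L$, comparing $L$ with the pre-image of $U$ gives $\theta(\bar L/U)\geq0$. By the choice of $\theta$ we get $\theta(\bar L/U)>0>\theta(U)$. Thus a proper non-zero submodule is never a quotient, and non-zero endomorphisms of $\bar L$ are invertible. Subtracting an eigenvalue shows that they are scalars.
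\end{proof}

Let $\rho:\pi\to\SL_N(K)$ be absolutely irreducible with traces in $\OO$. Since the trace form is non-degenerate, the $\OO$-span $\Lambda_\rho$ of $\rho(\pi)$ is an order.

\begin{lemma}\label{lem:scale}
Suppose that $\Lambda_\rho$ is residually scalar. Then $p$ divides $|H_1|$, and hence $p\nmid2N$. After enlarging $K$ and conjugating, we can write
\[
\rho(g_i)=1+\eps X_i,\qquad 0\neq\eps\in\mm,\quad X_i\in M_N(\OO),
\]
in such a way that only scalars commute with all the $X_i$ modulo $\mm$.
\end{lemma}
\begin{proof}
The composition factor is a character whose $N$-th power is trivial. It is therefore trivial, as $N\nmid|H_1|$. So $\rho$ is unipotent modulo $\mm$, and its image modulo $\mm^j$ is a finite $p$-group, which is non-trivial for large $j$. This proves the first claim.

Put $Y_i=\rho(g_i)-1$. We use Shirshov's theorem in the following form \cite[Chapter 4]{Rowen}: finitely many matrices in $M_N(K)$ generate a module-finite $\OO$-algebra if all words in them of length at most $2N$ are integral over $\OO$. Enlarge $K$ and choose $\eps$ so that $|\eps|$ is the maximum of $|\lambda|^{1/\ell}$, where $\lambda$ runs over the eigenvalues of the words in the $Y_i$ of length $1\leq\ell\leq2N$. We have $|\eps|<1$ by unipotence. If the maximum were zero, Shirshov's theorem would apply to all multiples of the $Y_i$, and all non-empty words would have trace zero. This is impossible, since they span a non-zero ideal of $M_N(K)$.

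Thus the $X_i=Y_i/\eps$ generate an order, and some non-empty word in them is not nilpotent modulo $\mm$. From $\det(1+\eps X_i)=1$ we get $\tr X_i\in\mm$. If this order were residually scalar, each $X_i$ would act by zero on the composition factor because $p\nmid N$, a contradiction. Now apply Lemma \ref{lem:lattice}.
\end{proof}

\subsection{The residually unipotent case}

\begin{proposition}\label{prop:unip}
If $\Lambda_\rho$ is residually scalar, then $|\tau(M;\rho)|\leq1$.
\end{proposition}
\begin{proof}
We may assume that $\tau\neq0$. Take $\eps$ and $X_i$ from Lemma \ref{lem:scale}, and use coefficients in $\mathfrak{sl}_N(\OO)$, which has rank $n=N^2-1$. Both $d_0$ and $d_2$ are divisible by $\eps$. The map $d_0/\eps$ is congruent to $\xi\mapsto([X_i,\xi])_i$ modulo $\eps$, so it is injective modulo $\mm$. The trace form on $\mathfrak{sl}_N(\OO)$ is perfect, so \eqref{eq:coinv} shows that $d_2/\eps$ is surjective. By \eqref{eq:minor} it remains to prove
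\begin{equation}\label{eq:goal}
\Delta(d_1)\leq|\eps|^{2n}.
\end{equation}

Choose bases $e_j$ of $C^1(M;\Z)$ and $f_j$ of $C^2(M;\Z)$ in which the untwisted coboundary is $e_j\mapsto a_jf_j$, ordered so that $|a_1|\leq\dots\leq|a_k|$ in $K$. We regard $d_1$ as a $k\times k$ matrix of $n\times n$ blocks in these bases. Write the cochain $g_i\mapsto X_i$ as $\sum_je_j\otimes X^{(j)}$. It is an untwisted cocycle modulo $\eps$, so $a_jX^{(j)}\equiv0$ modulo $\eps$. At least two of the $X^{(j)}$ are non-scalar modulo $\mm$, since their commutant is scalar. Hence $\eps$ divides $a_1$ and $a_2$. Expanding the Fox matrix gives
\begin{equation}\label{eq:expand}
d_1(e_i\otimes\xi)\equiv a_if_i\otimes\xi+\eps\sum_j\mu(e_j,e_i)\otimes[X^{(j)},\xi]\pmod{\eps^2}.
\end{equation}
Here $\mu(\beta,\alpha)(r)=\sum_i\beta(\partial r/\partial g_i)\,\alpha(g_i)$, where $\beta$ is viewed as a homomorphism on $F$ and extended linearly to $\Z[F]$. On cocycles with coefficients in any commutative ring, $\mu(\beta,\cdot)$ is the connecting map of the self-extension of the trivial module defined by $\beta$. So $\mu$ induces the cup product, up to sign.

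Let $b=a_3$ if $|a_3|>|\eps|$, and $b=\eps$ otherwise. We claim that \emph{the blocks $(h,i)$ of $d_1$ with $h,i\leq2$ are divisible by $\eps^2/b$}. This is clear if $b=\eps$. Otherwise put $u=\eps/b\in\mm$. Every cocycle modulo $\eps$ reduces modulo $u$ to a combination of $e_1$ and $e_2$. In particular, $X^{(j)}\equiv0$ modulo $u$ for $j\geq3$.

For $h\leq2$ the coefficient of $f_h$ is a 2-cycle modulo $\eps$, and its Poincar\'e dual also reduces to a combination of $e_1$ and $e_2$. Thus for $h,i,j\leq2$ the coefficient of $f_h$ in $\mu(e_j,e_i)$ is, modulo $u$, a triple cup product of classes in the span of $e_1$ and $e_2$. It vanishes because $p$ is odd. By \eqref{eq:expand} the four blocks in question are congruent to $\operatorname{diag}(a_1,a_2)$ modulo $\eps u$. The $f_h$-component of $d_1(d_0\xi/\eps)=0$ now reads
\[
a_h[X^{(h)},\xi]\equiv0\pmod{\eps u},\qquad h=1,2 .
\]
Both $X^{(1)}$ and $X^{(2)}$ are non-scalar modulo $\mm$, so $\eps u$ divides $a_1$ and $a_2$. This proves the claim.

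Set $w_1=w_2=|\eps||b|^{-1/2}$, $w_3=|b|^{1/2}$, and $w_j=1$ for $j\geq4$. These numbers are non-decreasing. By the claim and \eqref{eq:expand}, the entries of the block $(h,i)$ have absolute value at most $w_hw_i$. The rank of $d_1$ is $(k-1)n$, and a minor of this size omits $n$ rows and $n$ columns. Its absolute value is therefore at most $(w_2\cdots w_k)^{2n}=|\eps|^{2n}$, which is \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alg}}
We may assume that $\tau\neq0$ and that $\rho$ is defined over a number field. It suffices to show $|N\tau|\leq1$ for every embedding of this field in a field $K$ as above. By Proposition \ref{prop:unip} and Lemma \ref{lem:lattice}, we may assume that $\rho$ has entries in $\OO$ and scalar commutant modulo $\mm$.

Consider \eqref{eq:gl} over $\OO$. The map $d_0$ is injective modulo $\mm$. By \eqref{eq:coinv} the annihilator of the image of $d_2$ modulo $\mm$, for the trace form on $\gl$, is the commutant. Hence $d_2$ is onto $\mathfrak{sl}_N(\OO)$. Lemma \ref{lem:gl} and \eqref{eq:minor} give $N|H_1|\tau\in\OO$, which is enough if $p\nmid|H_1|$. Otherwise $p\nmid N$ and $\gl(\OO)=\mathfrak{sl}_N(\OO)\oplus\OO$. Then $\Delta(d_0)=\Delta(d_2)=1$ holds for $C^\ast(M;\g_\rho)$ itself, and $\tau\in\OO$. \qed

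\section{The sum of the inverse torsions}\label{sec:sum}

\subsection{A residue formula over the integers}
Let $Y$ be a smooth separated scheme of finite type over $\Z$, with relative dimension $d$ and relative canonical bundle $\omega$. For a closed subscheme $Z$ which is proper over $\Z$, Grothendieck duality provides a trace map $H^d_Z(Y,\omega)\to\Z$. It commutes with base change to $\C$, where it is the sum of the Grothendieck residues if $Z(\C)$ is finite \cite{Har,Lip}. We apply this to a system with more equations than unknowns.

\begin{lemma}\label{lem:res}
Let $s$ be a section of a vector bundle $\EE$ on $Y$. Suppose that its zero scheme $Z$ is proper over $\Z$ and that $ds$ is injective at each $z\in Z(\C)$. Let $\sigma$ be a section of $\wedge^d\EE\otimes\omega$ with $s\wedge\sigma=0$. Then $\sigma(z)=R_z\cdot\wedge^dds_z$ for some $R_z\in\C$, and $\sum_{z\in Z(\C)}R_z\in\Z$.
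\end{lemma}
\begin{proof}
The points of $Z(\C)$ are isolated and reduced. Near such a point $z$ there is a frame $v_1,v_2,\dots$ of $\EE$ with $s=t_1v_1+\dots+t_dv_d$, where the $t_i$ are local coordinates. Differentiating $s\wedge\sigma=0$ gives $v_i\wedge\sigma(z)=0$ for $i\leq d$, which proves the first assertion.

The Koszul complex $(\wedge^\bullet\EE\otimes\omega,\,s\wedge)$ is exact away from $Z$. So the cocycle $\sigma$ defines a class of degree $d$ in its hypercohomology with supports in $Z$. Projecting the complex onto its term of degree zero gives a class in $H^d_Z(Y,\omega)$. Near $z$ this projection factors through the Koszul complex of $t_1,\dots,t_d$, by sending $v_i$ to zero for $i>d$. There the class is $\phi\,dt_1\wedge\dots\wedge dt_d/(t_1\cdots t_d)$ with $\phi(z)=R_z$, up to a sign depending only on $d$. Hence its trace is $\pm\sum R_z$.
\end{proof}

Note that $Z$ may have positive-dimensional fibers over some primes.

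\subsection{Representations with a cyclic vector}
Let $N$ and $M$ be as in Theorem \ref{thm:alg}, and assume (B) and (R). As $N\nmid|H_1|$, every representation $\pi\to\GL_N(\C)$ is uniquely the product of a character of $H_1(M;\Z)$ and a representation into $\SL_N(\C)$. So the set $\X'$ of irreducible $\GL_N(\C)$-characters consists of $|H_1|$ copies of $\X_N(M)$, with the same torsions.

By (R) every conjugacy class in $\operatorname{Hom}(\pi,\GL_N(\C))$ is open. Hence there are finitely many, and all are closed, that is, semisimple. Adding trivial summands, we see that $\pi$ has finitely many irreducible representations $V_1,\dots,V_m$ of dimension at most $N$. The map $\C[F]\to\prod\End(V_i)$ is onto. We can therefore fix $\gamma\in\Z[F]$ whose eigenvalues on $V_1\oplus\dots\oplus V_m$ are all distinct.

Let $Y_0$ be the scheme of triples $(E,\rho,e)$, where $E$ is locally free of rank $N$, $\rho$ is an action of the free group $F$ on $E$, and the vector $e$ generates $E$ under this action. It is an open subscheme of Nori's non-commutative Hilbert scheme \cite{Nori,VdB}. It is smooth, separated and of finite type over $\Z$, and the open set of cyclic pairs in $\GL_N^k\times\mathbb A^N$ is a principal $\GL_N$-bundle over it. Put $Y=Y_0\times\mathbb A^1$, with coordinate $\lambda$ on the second factor. The exact sequence
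\[
0\to\End E\to(\End E)^k\oplus E\oplus\OO_Y\to T_Y\to0
\]
shows that $d=(k-1)N^2+N+1$ and $\omega\simeq(\det E)^{-1}$. We set
\[
\EE=(\End E)^k\oplus E,\qquad s=\big(\rho(r_1)-1,\dots,\rho(r_k)-1,\ (\rho(\gamma)-\lambda)e\big).
\]
Then $\EE$ has rank $d+N^2-1$ and $\omega\simeq(\det\EE)^{-1}$.

\begin{lemma}\label{lem:proper}
The zero scheme $Z$ of $s$ is proper over $\Z$. Its complex points are the pairs of a class $[\rho]\in\X'$ and one of the $N$ eigenvalues of $\rho(\gamma)$.
\end{lemma}
\begin{proof}
Consider a point of $Z$ over the fraction field of a discrete valuation ring $\OO$. By (B) the module $\OO[\pi]e$ lies in a lattice, so it is a lattice. It is generated by $e$ under $\pi$, and $\lambda\in\OO$. The valuative criterion gives properness.

At a complex point $\rho$ is semisimple. By the choice of $\gamma$, the eigenvector $e$ lies in one isotypic summand $V_i\otimes\C^j$ and is a pure tensor there. It generates a copy of $V_i$, so $\rho$ is irreducible. Conversely, every non-zero vector of an irreducible representation is cyclic.
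\end{proof}

Let $\Pi_\nu$ be the product of the factors preceding the $\nu$-th one in \eqref{eq:identity}. Define $\delta:\EE\to\End E$ to be zero on $E$, and
\[
\delta(\xi_1,\dots,\xi_k)=\sum_\nu s_\nu\,\rho\big(\Pi_\nu\, c_\nu\, r_{j_\nu}^{(s_\nu-1)/2}\big)\,\xi_{j_\nu}\,\rho(c_\nu)^{-1}.
\]
The sum $\delta(s)$ telescopes to zero on all of $Y$, and $\delta=d_2$ on $Z$. For $g\in F$ consider the alternating form
\[
(\eta_1,\dots,\eta_{N^2-1})\longmapsto\det\big(\delta\eta_1,\dots,\delta\eta_{N^2-1},\rho(g)\big)
\]
on $\EE$, where $\det$ is the standard volume form of $\End E$. Its contraction with $s$ is zero. Under $\wedge^{N^2-1}\EE^\ast\simeq\wedge^d\EE\otimes\omega$ it becomes a section $\sigma_g$ with $s\wedge\sigma_g=0$.

\begin{proposition}\label{prop:factor}
At $z=([\rho],\lambda)\in Z(\C)$ the map $ds$ is injective, and for $\sigma=\sigma_g$ we have
\[
R_z=\pm\frac{\tr\rho(g)}{N|H_1|\,\tau(M;\rho)}\cdot\prod_{\lambda'\neq\lambda}\frac1{\lambda-\lambda'},
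\]
where $\lambda'$ runs over the other eigenvalues of $\rho(\gamma)$.
\end{proposition}
\begin{proof}
The infinitesimal action of $\GL_N$, the derivative of $s$, and $\delta$ form a complex
\[
\mathcal K:\quad 0\to\gl\to\gl^k\oplus E\oplus\C\to\gl^k\oplus E\to\g\to0 .
\]
It contains the subcomplex $\C\to E\oplus\C\to E$ with maps $1\mapsto(e,0)$ and $(v,c)\mapsto(\rho(\gamma)-\lambda)v-ce$. Using an eigenbasis of $\rho(\gamma)$, we see that this subcomplex is exact with torsion $\pm\prod(\lambda-\lambda')$. The quotient is \eqref{eq:gl}, which is exact by (R) and duality. So $\mathcal K$ is exact, $ds$ is injective, and
\[
\tor(\mathcal K)=\pm N|H_1|\,\tau(M;\rho)\prod_{\lambda'\neq\lambda}(\lambda-\lambda').
\]
Take a basis $b^1$ of $T_zY$ of volume one, and a tuple $b^2$ completing $ds(b^1)$ to a basis of $\EE_z$. By definition $R_z=\pm\det(\delta b^2,\rho(g))/\det(ds(b^1),b^2)$. The numerator is $\pm\tr\rho(g)$ times the determinant of $\delta b^2$ in $\g$. Hence $R_z=\pm\tr\rho(g)/\tor(\mathcal K)$ by \eqref{eq:def}.
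\end{proof}

\subsection{Proofs of Theorem \ref{thm:sum} and Corollary \ref{cor}}
A curve in $\X_N(M)$ would give a representation over a function field with a trace having a pole, against (B). So $\X_N(M)$ is finite, and its points are defined over number fields. Applying (B) at the finite places shows that all traces are algebraic integers. For $n\geq0$ the number $S_n(M,N)$ is then an algebraic integer by Theorem \ref{thm:alg}. It is Galois invariant, so it lies in $\Z$.

Now assume (R). Let $\phi$ be a polynomial in trace functions with integer coefficients, and apply Lemma \ref{lem:res} to $\phi\lambda^{N-1}\sigma_g$. For each $\rho$ we have $\sum_\lambda\lambda^{N-1}/\prod_{\lambda'\neq\lambda}(\lambda-\lambda')=1$. Lemma \ref{lem:proper} and Proposition \ref{prop:factor} therefore give
\begin{equation}\label{eq:weighted}
\sum_{[\rho]\in\X'}\frac{\phi(\rho)\,\tr\rho(g)}{N|H_1|\,\tau(M;\rho)}\in\Z .
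\end{equation}

We claim that the trace functions generate the unit ideal of the ring of functions on $\X'$ that they generate. If not, the lying-over theorem gives one $\rho$ and a prime of the algebraic integers containing all its traces. Twisting by a character, we may assume that $\det\rho=1$. The prime contains $\tr\rho(1)=N$, so it lies over $p=N$. The trace functions of distinct simple modules are linearly independent. Hence all multiplicities in the reduction of $\rho$ are divisible by $N$, and $\Lambda_\rho$ is residually scalar. This contradicts Lemma \ref{lem:scale}.

We may thus replace the numerator in \eqref{eq:weighted} by $1$. The resulting sum is $S_{-1}(M,N)$, which proves Theorem \ref{thm:sum}.

For the corollary, let $\pi\to\GL_2(K)$ be as in (B). Its determinant has finite order, so $\pi$ acts without inversions on the tree of lattice classes. Since $M$ is non-Haken, the action fixes a vertex \cite{CS}. The determinants being units, a lattice in this class is invariant. \qed

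\section{Dehn fillings of the Whitehead link}\label{sec:wh}

From now on $N=2$. The slopes below were suggested by the boundary slopes of the Whitehead link; see \cite{HS}.

\subsection{The link exterior}
The exterior $W$ is simple homotopy equivalent to the complex of the two-bridge presentation
\[
\pi_1(W)=\langle a,b\mid r\rangle,\qquad r=awa^{-1}w^{-1},\qquad w=bab^{-1}a^{-1}b^{-1}ab .
\]
Let $w'$ be the word $w$ with $a$ and $b$ exchanged. The meridians $a$ and $b$ have preferred longitudes $\lambda_1=wa^{-1}$ and $\lambda_2=w'b^{-1}$. The filling $W(p_1/q_1,p_2/q_2)$ adds the relations $a^{p_1}\lambda_1^{q_1}=b^{p_2}\lambda_2^{q_2}=1$.

For matrices $a,b\in\SL_2(\C)$ put $x=\tr a$, $y=\tr b$, $t=\tr ab$, and
\begin{gather*}
z=\tr(aba^{-1}b^{-1})-1=x^2+y^2+t^2-xyt-3,\qquad f=xy-t(1+z),\\
A_1=(1+z)^2-zx^2,\qquad A_2=(1+z)^2-zy^2 .
\end{gather*}
The pair is irreducible exactly when $z\neq1$.

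\begin{lemma}\label{lem:wh}
An irreducible pair defines a representation of $\pi_1(W)$ if and only if $f=0$. In this case
\begin{equation}\label{eq:long}
\lambda_1+a^2=z(1+\lambda_1a^2),\qquad\lambda_2+b^2=z(1+\lambda_2b^2),\qquad A_1A_2=(1-z)(1+z)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Repeated use of $ghg=\tr(gh)g-h^{-1}$ gives
\begin{equation}\label{eq:w}
w=f\,b+(z+2-y^2)a^{-1}+(ty-x).
\end{equation}
So $aw-wa=f\,(ab-ba)$, which proves the first claim. If $f=0$, then $xy=t(1+z)$ and $z+3=x^2+y^2-zt^2$. With these relations, comparing the coefficients of $1$ and $a$ shows $w(a^{-1}-za)=z-a^2$. This is the first identity, and the second is symmetric. The third follows from
\begin{equation}\label{eq:norm}
A_1A_2-(1-z)(1+z)^2=z\big((1+z)^2(z+3-x^2-y^2)+zx^2y^2\big)=-zf\tilde f,
\end{equation}
where $\tilde f=xy-(xy-t)(1+z)$.
\end{proof}

Let $m_i$ and $l_i$ be the eigenvalues of the $i$-th meridian and longitude on a common eigenvector. We have $A_i=(z-m_i^2)(z-m_i^{-2})$. For $z\neq\pm1$ the lemma gives
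\begin{equation}\label{eq:eig}
l_i=\frac{z-m_i^2}{1-zm_i^2},\qquad\Phi:=\frac{A_1A_2}{(1-z)(1+z)^2}=1 .
\end{equation}
Conversely, by \eqref{eq:norm} every solution $(m_1,m_2,z)$ of $\Phi=1$ with $z\neq0,\pm1$ comes from an irreducible character of $W$, with $t=xy/(1+z)$.

\begin{lemma}\label{lem:hyp}
The fillings in Theorems \ref{thm:van} and \ref{thm:fam} are hyperbolic.
\end{lemma}
\begin{proof}
The complete structure has $x=y=2$, so $t=1\pm i$ and $z=1\mp2i$. By \eqref{eq:long} both cusp shapes are $2(1+z)/(1-z)=-2\mp2i$. The manifold $W$ is glued from one regular ideal octahedron, and has cusp neighborhoods with disjoint interiors whose boundaries consist of four and two unit squares \cite{NR}. The meridians thus have lengths $\sqrt2$ and $1$. By the symmetry of the link we may take the larger cusp to be the first. A slope $p/q$ is longer than the meridian by the factor $\sqrt{(p-2q)^2+4q^2}$. All our slopes have length greater than $6$, so the fillings are hyperbolic by \cite{Agol,Lac} and geometrization.
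\end{proof}

\subsection{The torsion of a Dehn filling}
Let $M=W(p_1/q_1,p_2/q_2)$ and let $\rho$ be an irreducible representation of $\pi_1(M)$ with $x,y\neq\pm2$. Denote by $u_i$ an eigenvalue of the core of the $i$-th solid torus. Extend $\gamma_i=m_i^{p_i}l_i^{q_i}$ off the surface $f=0$ in any way, and define $D$ at $\rho$ by
\[
df\wedge d\log\gamma_1\wedge d\log\gamma_2=D\;dt\wedge d\log m_1\wedge d\log m_2 .
\]

\begin{proposition}\label{prop:fill}
If $D\neq0$, then
\[
2\tau(M;\rho)=\pm\frac{D}{(u_1-u_1^{-1})^2(u_2-u_2^{-1})^2}.
\]
\end{proposition}
\begin{proof}
Put $\langle\xi,\eta\rangle=\frac12\tr\xi\eta$ and $\delta_i=m_i-m_i^{-1}$. The vectors $P_1=(2a-x)/\delta_1$ and $P_2=(2b-y)/\delta_2$ are invariant under the two peripheral groups. Each solid torus contributes to $C^\ast(M,W;\g_\rho)$ the map $\Ad(\text{core})-1$ from degree $2$ to degree $3$. With the classes of the $P_i$ as bases of cohomology, this complex has torsion $\pm\prod_i(u_i-u_i^{-1})^{-2}$.

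The complex of $W$ is $\g\to\g^2\to\g$. The volume form induced on $\g^2/\operatorname{Im}d_0$ is $\pm2\,dx\wedge dy\wedge dt$ (compare \cite{HP}). Indeed, making $a$ diagonal leaves the form $\delta_1^2\,d\log m_1$. The invariant form for $b$ is $db_{11}\wedge db_{12}\wedge db_{22}/b_{12}$, and dividing by the diagonal torus leaves $2\,db_{11}\wedge db_{22}$. Finally $dx\wedge dy\wedge dt=\pm\delta_1^2\,d\log m_1\wedge db_{11}\wedge db_{22}$. By \eqref{eq:w} we also have
\[
d_1=df\otimes\nu,\qquad\nu=(ab-ba)(wa)^{-1}.
\]
So $H^1(W;\g_\rho)=\ker df$ and $H^2(W;\g_\rho)=\g/\C\nu$.

The connecting map on $H^1(W;\g_\rho)$ is $(d\log\gamma_1,d\log\gamma_2)$. To find it on $H^2(W;\g_\rho)$, put $h=awb^{-1}a^{-1}$. In the free group we have $w'bw'^{-1}b^{-1}=h^{-1}rh$. Hence, up to signs, the map is $\eta\mapsto(\langle\eta,P_1\rangle,\langle\eta,hP_2h^{-1}\rangle)$. In the free group we also have $hbh^{-1}=aba\,(aw)^{-1}$. Under $\rho$ the elements $a$ and $w$ commute, and $a(ab-ba)a=ab-ba$. It follows that
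\[
[P_1,hP_2h^{-1}]=4\nu/(\delta_1\delta_2).
\]
So both connecting maps are isomorphisms, and $H^\ast(M;\g_\rho)=0$.

If $\eta_1,\eta_2$ are dual to two independent vectors $\xi_1,\xi_2$ of $\g$, then $\det([\xi_1,\xi_2],\eta_1,\eta_2)=\pm4$. Thus vectors dual to $P_1$ and $hP_2h^{-1}$ satisfy $\det(\nu,\eta_1,\eta_2)=\pm\delta_1\delta_2$. Multiplicativity now gives
\[
\tau(M;\rho)=\pm\frac{df\wedge d\log\gamma_1\wedge d\log\gamma_2}{2\,dx\wedge dy\wedge dt}\cdot\frac{\delta_1\delta_2}{(u_1-u_1^{-1})^2(u_2-u_2^{-1})^2},
\]
and $dx\wedge dy=\delta_1\delta_2\,d\log m_1\wedge d\log m_2$.
\end{proof}

Suppose that $t\neq0$ and $z\neq0,\pm1$. On the surface $f=0$ we have $\partial z/\partial t=t(1-z)$, so $(m_1,m_2,z)$ are local coordinates. We extend $l_i$ by \eqref{eq:eig}. From \eqref{eq:norm} and $\tilde f=t(1-z^2)$ we get $d\Phi=-zt\,df/(1+z)$. Since $\gamma_i$ depends only on $m_i$ and $z$, we obtain
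\begin{equation}\label{eq:D}
D=-\frac{1-z^2}{z}\,\Gamma_1\Gamma_2\,\frac{d\Phi}{dz},\qquad\Gamma_i=\frac{\partial\log\gamma_i}{\partial\log m_i}=p_i+\frac{2q_i(1-z^2)}{A_i},
\end{equation}
provided that $\Gamma_1\Gamma_2\neq0$. Here $d\Phi/dz$ is taken along the curve $\gamma_1=\gamma_2=1$.

\subsection{Proof of Theorem \ref{thm:van}}
Put
\[
R=x^2-x-1,\qquad\Psi=x^3+x^2-2x-1,\qquad Q=2x^4-7x^3+6x^2+x-1 .
\]
The roots of $\Psi$ are $2\cos(2\pi j/7)$ for $j=1,2,3$. The polynomial $Q$ is irreducible, since it has no rational root and reduces to an irreducible cubic modulo $2$.

We first list the irreducible characters. The first filling says that $\lambda_1=a^3$. Then \eqref{eq:long} becomes $(a+1)(1-zR)=0$, so $z=1/R$. In particular $x\neq-1$. Comparing the coefficients of $a$ in \eqref{eq:w} and $w=a^4$ gives
\begin{equation}\label{eq:curve}
y^2=z+x^3-2x+2=(x-1)^2\Psi/R .
\end{equation}
The second filling says that $\lambda_2^3=b^4$. If $x=1$, then $y=0$, $z=-1$, and $\lambda_2=tb^{-1}$ by the analogue of \eqref{eq:w}. This is impossible, since $b^4=1$ and $b^3$ is not central.

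The second core $c=\lambda_2b^{-1}$ satisfies $b=c^3$ and $\lambda_2=c^4$. Writing $\xi=\tr c^2$, we have $y^2=(\xi-1)^2(\xi+2)$, and \eqref{eq:long} becomes $(c^2+1)\big(1-z(\xi^2-\xi-1)\big)=0$. There are three cases.
\begin{itemize}
\item If $c^2=-1$, then $y=0$. Hence $\Psi=0$ and $t=0$.
\item If $\xi=x$, then \eqref{eq:curve} reduces to $(x-1)^2(x+1)=0$, which we have excluded.
\item If $\xi=1-x$, then $y^2=x^2(3-x)$ and \eqref{eq:curve} reduces to $(x+1)Q=0$.
\end{itemize}
By \eqref{eq:eig} all the characters in the first case, and those with $Q=0$ in the third, satisfy both filling relations. There are three of the first kind. There are eight of the other, because $y$ has two values for each root of $Q$.

Along the line $y=t=0$ we have $z=x^2-3$, $l_1=m_1^{-4}$, $A_2=(1+z)^2$ and $\partial f/\partial t=-(1+z)$. The derivatives of $z$ in $y$ and $t$ vanish there. Therefore
\[
D=-(1+z)(-3-4)\Big(-4+6\,\frac{1-z}{1+z}\Big)=14(1-5z)\neq0 .
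\]
The two factors $(u_i-u_i^{-1})^2$ are $z-1$ and $-4$, and $z$ runs over the roots of $z^3+4z^2+3z-1$. Omitting the common sign in Proposition \ref{prop:fill}, the three characters contribute
\[
\sum_z\frac27\cdot\frac{z-1}{5z-1}=-\frac{22}{29}.
\]

Near the other eight, the curve $\gamma_1=\gamma_2=1$ is given by $z=1/R$ and $y^2=x^2(3-x)$. On it $A_1=-z^2x^2(x-2)$ and $A_2=z^2x^2(x+1)(x-2)^2$, so
\[
\Phi=1-\frac{Q}{R(x-1)^2},\qquad\Gamma_1=-\frac{(2x-1)(x+2)}{x},\qquad\Gamma_2=-\frac{2(2x-1)(x-3)}{x(x-2)} .
\]
The factors $(u_i-u_i^{-1})^2$ are $x^2-4$ and $-(x+1)$. By \eqref{eq:D} we have $D\neq0$ and, with the same common sign omitted,
\[
\frac1{2\tau}=\frac{x(x-1)(x-2)}{2(2x-1)(x-3)\,Q'(x)} .
\]
These numbers are residues of the rational function obtained by replacing $Q'$ with $Q$. Its other residues are $-3/20$ at $x=1/2$ and $3/145$ at $x=3$. So the eight characters contribute $2(3/20-3/145)=15/58$. The total is $15/58-22/29=-1/2$. With Lemma \ref{lem:hyp} this proves the theorem. \qed

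\subsection{Proof of Theorem \ref{thm:fam}}
Put $n_1=q+1$ and $n_2=q-1$, so that $p_i=2q+n_i$ and $q_i=q$. The order $p_1p_2$ of $H_1(M;\Z)$ is odd. With suitably oriented cores, $m_i=u_i^q$ and $l_i=u_i^{-p_i}$. If $u_i$ is not a root of unity, \eqref{eq:long} gives
\begin{equation}\label{eq:Z}
z=Z_i(u_i):=\frac{1+u_i^{4q+n_i}}{u_i^{2q}(1+u_i^{n_i})},\qquad\frac{A_i}{z^2}=-u_i^{n_i}\,\frac{(1-u_i^{4q})^2}{(1+u_i^{4q+n_i})^2}.
\end{equation}
Taking $2q$-th roots, we see that $Z_1(u)=Z_2(-v)$ has a unique formal solution $v=u+\cdots$, and that it lies in $\Z[1/2q][[u]]$. As $n_2$ is odd, it satisfies $(v/u)^{2q}=1+u^{n_1}+u^{n_2}+O(u^{2n_2})$. Along $(u_1,u_2)=(u,-v)$ we have $\Phi=(v/u)^{n_2}(1+u^{n_1})^{-1}+O(u^{2q})$, and hence
\begin{equation}\label{eq:series}
2q\,(\Phi-1)=u^{q-1}\big((q-1)-(q+1)u^2+O(u^{q-1})\big)\quad\text{in }\Z[1/2q][[u]].
\end{equation}

Suppose that $\X_2(M)$ contains a curve. Since $-f$ is monic in $t$, one of $x$ and $y$ is non-constant on it. On a finite cover of the curve, some $u_i$ then tends to zero at an ideal point. Let $j$ be the other index. By \eqref{eq:Z} and $\Phi=1$ we have $z\to\infty$ and $A_j/z^2\to0$. The definition of $A_j$ shows that the trace of the $j$-th meridian is unbounded. So $u_j\to0$ after inverting $u_j$ if necessary.

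Now \eqref{eq:Z} and $\Phi=1$ show that $u_2/u_1$ tends to a limit $\zeta$ with $\zeta^{2q}=1$ and $\zeta^{q-1}=-1$. As $q-1$ is prime to $2q$, this forces $\zeta=-1$. Thus $u_2=-v(u_1)$, and the series \eqref{eq:series} would vanish identically. This contradiction shows that $\X_2(M)$ is finite. In particular the torsions are algebraic and the sums $S_n(M,2)$ are rational for $n\geq0$.

Let $p$ divide $q-1$, so that $p\nmid2q(q+1)$, and identify $\overline{\Q}_p$ with $\C$. By its Newton polygon, the series \eqref{eq:series} has a root $u\in\overline{\Q}_p$ with $|u|^2=|q-1|<1$. At this root $|u\,d\Phi/du|=|u|^{q+1}$. The pair $(u,-v(u))$ gives a solution of $\Phi=\gamma_1=\gamma_2=1$, and so an irreducible representation $\rho$ of $\pi_1(M)$. From \eqref{eq:Z} we read off
\[
|z|=|u\,dz/du|=|u|^{-2q},\qquad|\Gamma_i|=|u|^{-n_i}.
\]
Then $|D|=|u|^{1-q}$ by \eqref{eq:D}, and Proposition \ref{prop:fill} gives
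\[
|2\tau(M;\rho)|=|u|^{5-q}>1 .
\]
The rational function $\sum_{n\geq0}S_n(M,2)T^n=\sum_{[\rho']}(1-2\tau(M;\rho')T)^{-1}$ therefore has a pole in the open $p$-adic unit disc. Its Taylor coefficients cannot be $p$-adically bounded. Together with Lemma \ref{lem:hyp}, this completes the proof. \qed

\end{document}
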